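# A short proof of the Brownian approximation of the hold-out criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maillard proved that, near the optimal model, the rescaled hold-out criterion for trigonometric density estimators is close to a convex function plus a time-changed Brownian motion. We give a short proof of a slightly stronger statement. It uses moment bounds and one finite-dimensional Lindeberg argument, and the time change is explicit. No strong approximation of empirical processes and no comparison of Gaussian processes is needed.

## 1. The theorem

Let $s\in L^2[0,1]$ be a probability density, symmetric about $1/2$. Put $\psi_0=1$, $\psi_j=\sqrt2\cos(2\pi j\,\cdot)$ and $\theta_j=\langle s,\psi_j\rangle$. As in [M], the sequence $\theta_j^2$ is assumed non-increasing.

Split $n$ independent observations from $s$ into a training sample $D$ of size $N$ and a validation sample of size $m=n-N$. These sizes are called $n_t$ and $n_v$ in [M]. Let $\hat\theta_j$ and $\tilde\theta_j$ be the averages of $\psi_j$ over the two samples. The hold-out criterion of the estimator $\sum_{j\le k}\hat\theta_j\psi_j$ is
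$$\mathrm{HO}(k)=\sum_{j\le k}\big(\hat\theta_j^2-2\hat\theta_j\tilde\theta_j\big).$$

Write $\rho=N/m$ and $\mu_j=\sqrt N\,\theta_j$. The centre and scales defined in [M] are
$$k_*=\max\{k:\mu_k^2\ge1\},\qquad \Delta=\max(\Delta_d,\Delta_g),\qquad \mathfrak e=\sqrt{\Delta/(Nm)},$$
$$\Delta_d=\max\{l\ge1:\mu_{k_*+l}^2\ge1-\sqrt{\rho/l}\},\qquad \Delta_g=\min\{1\le l\le k_*:\mu_{k_*-l}^2\ge1+\sqrt{\rho/l}\}.$$
An empty set gives $\Delta_d=0$ or $\Delta_g=k_*$. The rescaling requires $\Delta\ge1$, which is automatic when $m\le N$.

Define $\hat R$ and $f$ at the points $t_k=(k-k_*)/\Delta$, $k\ge0$, by
$$\hat R(t_k)=\frac{\mathrm{HO}(k)-\mathrm{HO}(k_*)}{\mathfrak e},\qquad f(t_k)=\frac1{\mathfrak e}\sum_{k\wedge k_*<j\le k\vee k_*}\Big|\theta_j^2-\frac1N\Big|,$$
and interpolate linearly. For $x>0$, let $a_x$ and $b_x$ be the smallest and largest $t_k$ with $f(t_k)\le x$.

We assume the following, with positive constants and $\delta\le1/6$.

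- **(H1)** $c_2k^{-\delta_2}\le\sum_{j>k}\theta_j^2\le c_1k^{-2}$ for all $k\ge1$.
- **(H2)** $\theta_i^2\ge c_3\theta_k^2$ whenever $1\le k\le i\le k+k^{\delta_3}$.
- **(H3)** $n^{1/2+\delta}\le m\le n^{1-\delta}$.

Hypotheses 1 and 2 of [M], the polynomial upper and lower bounds, give (H1). Hypothesis 3 and monotonicity give (H2). Hypotheses 4 and 5 say that $n^{2/3+\delta_5}\le m\le n^{1-\delta_4}$, and give (H3) with $\delta=\min(\delta_4,1/6)$.

As in [M], the probability space carries auxiliary randomness independent of the data.

**Theorem.** *Assume (H1)–(H3) and let $u=\frac{\delta}{64}\min(1,\delta_3/\delta_2)$. There are a deterministic increasing function $g$ on $[t_0,\infty)$ and a two-sided Brownian motion $W$ independent of $D$, with $g(0)=0$ and $W_0=0$, such that the following hold.*

*(i) For all $t<t'$,*
$$0\le g(t')-g(t)-4\|s\|^2(t'-t)\le4\|s\|_\infty\Big[t'-t-\frac{f(t')-f(t)}{m\mathfrak e}\Big].$$

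*(ii) For all $x,y>0$, with probability greater than $1-e^{-y}$,*
$$\mathbb E\Big[\sup_{t\in[a_x,b_x]}\big|\hat R(t)-\big(f(t)-W_{g(t)}\big)\big|\ \Big|\ D\Big]\le\kappa\,(1+y)^{3/2}(1+x)^{3/2}\,n^{-u}.$$

*The constant $\kappa$ depends only on $c_1,c_2,c_3$ and an upper bound for $n/N$.*

By (H3), $n/N\le(1-2^{-\delta})^{-1}$ always, and $n/N\le2$ once $n\ge2^{1/\delta}$.

### Previous work and what is new

The best previous result is Theorem 1 of Maillard [M], and the proof there is the only one I know. The theorem above implies it. In [M] the hypotheses are stronger, (i) has $8\|s\|_\infty$ in place of $4\|s\|_\infty$, (ii) has $(1+y)^2$, and $W$ may depend on $x$.

The exponent in that statement is an unspecified positive constant, and I have not optimised mine. The statement omits $\delta_4$ from the parameters on which the exponent depends, but the proof in [M] includes it. Section 5 shows that this dependence is unavoidable.

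The proof in [M] has four main parts.

1. The validation process is made Gaussian by the Komlós–Major–Tusnády theorem.
2. Its random covariance is estimated through a six-term expansion and a concentration inequality of Arlot and Lerasle.
3. The resulting variance function is made monotone by a separate approximation lemma.
4. Two Gaussian processes are coupled, using the Gaussian Wasserstein formula, McCarthy's trace inequality and Kolmogorov's continuity theorem.

The contribution here is a proof that avoids these four parts. We group the frequencies into a few blocks *before* defining the time change. On each block, $g$ is given by a Rayleigh quotient, so monotonicity and (i) are immediate. The block sums are then coupled directly with independent Gaussian variables, which serve as increments of $W$.

The splitting into excess risk and empirical process comes from [M], as do the ideas behind Section 2. Lemma 4 is a case of Móricz's maximal inequality [Mó]. Lemma 5 is Lindeberg's method, used for coupling in the manner of Yurinskii [Y]. All of this is proved below.

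Beyond textbook facts, we use two general results.

- For martingale differences $d_l$ and $p\ge2$, we have [R]
$$\Big\|\sum_l d_l\Big\|_p^2\le(p-1)\sum_l\|d_l\|_p^2.\tag{1}$$
- For two laws on $\mathbb R^d$ with finite means, let $\mathcal W_1$ be the minimum of $\mathbb E|S-G|$ over their couplings $(S,G)$. It equals the supremum of $\mathbb Eh(S)-\mathbb Eh(G)$ over 1-Lipschitz $h$. If the laws depend measurably on a parameter, an optimal coupling can be chosen measurably [V, Theorem 5.10 and Corollary 5.22].

### Notation

The letter $C$, and the constants in $O(1)$, depend only on the same quantities as $\kappa$. Put
$$z=1+x,\qquad \beta=\min(1,\delta_3/\delta_2),\qquad \varepsilon=n^{-\beta\delta}.$$

The *cell* of the frequency $j\ge1$ is $[t_{j-1},t_j]$. Let $J_x$ be the interval of frequencies whose cells make up $[a_x,b_x]$. We measure sets of frequencies by the weights
$$w_j=\frac{1+\mu_j^2}{\Delta},\qquad w(I)=\sum_{j\in I}w_j.$$
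In particular $|I|\le\Delta w(I)$. A subscript $I$ restricts a vector or matrix to the indices in $I$. For vectors, $|\cdot|$ is the Euclidean norm.

## 2. Deterministic estimates

Monotonicity and (H1) give $k\theta_{2k}^2\le c_1k^{-2}$. Hence
$$0<|\theta_j|\le Cj^{-3/2}\quad(j\ge1),\qquad \|s\|^2\le\|s\|_\infty\le C.\tag{2}$$

**Lemma 1.** *We have $n^\delta/C\le\rho\le2\Delta\le Cn^{-2\delta}\min(m,N)$. For every $x>0$,*
$$w(J_x)\le9z\qquad\text{and}\qquad w_j\le Cz^2\varepsilon\quad(j\in J_x).$$

*Proof. Scales.* The lower bound on $\rho$ follows from (H3). Since $\Delta_d\ge\lfloor\rho\rfloor$ and $\Delta\ge1$, we have $\rho\le2\Delta$.

By (2), $\mu_j^2\ge1/2$ forces $j\le CN^{1/3}$. This bounds $\Delta_g\le k_*$, and it bounds $\Delta_d$ unless $\Delta_d\le4\rho$. So $\Delta\le CN^{1/3}+4\rho\le Cn^{1/2-\delta}$, which completes the first assertion.

*Total weight.* By monotonicity and the definitions of $\Delta_d$ and $\Delta_g$,
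$$1-\mu_j^2\ge\sqrt{\rho/(\Delta+1)}\quad(j>k_*+\Delta),\qquad \mu_j^2-1\ge\sqrt{\rho/\Delta}\quad(1\le j\le k_*-\Delta).$$
So all but at most $2\Delta$ frequencies satisfy $|1-\mu_j^2|\ge\sqrt{\rho/(2\Delta)}$. On the other hand, $N\mathfrak e=\sqrt{\rho\Delta}$, so
$$\sum_{j\in J_x}|1-\mu_j^2|=\sqrt{\rho\Delta}\,\big(f(a_x)+f(b_x)\big)\le2x\sqrt{\rho\Delta}\le3x\Delta.$$
Therefore $|J_x|\le(2+3x)\Delta$, and $\Delta w(J_x)\le2|J_x|+3x\Delta\le9z\Delta$.

*Single weights.* Let $j\in J_x$. If $c_3\mu_j^2<1$, then $w_j\le C/\Delta\le C\varepsilon$.

Otherwise, by (H2), every integer $i\in[j,j+j^{\delta_3}]$ has $\mu_i^2\ge c_3\mu_j^2\ge1$. Such an $i$ is at most $k_*$, so it lies in $J_x$. It also has $w_i\ge c_3w_j$, since necessarily $c_3\le1$. Summing over $i$ gives $w_j\le Czj^{-\delta_3}$.

Finally, by (H1) and (2),
$$c_2j^{-\delta_2}\le|\theta_j|\sum_{i>j}|\theta_i|\le C|\theta_j|\le C\sqrt{\Delta w(J_x)/N}\le Czn^{-\delta}.$$
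Thus $j^{-\delta_3}\le(j^{-\delta_2})^\beta\le Cz\varepsilon$. ∎

For $X$ with density $s$, let $Y=(\psi_j(X)-\theta_j)_{j\ge1}$, and let $\Sigma$ be its covariance matrix. Note that $|Y_j|\le3$.

**Lemma 2.** *We have $|\Sigma_{ij}|\le C(1+|i-j|)^{-3/2}$. For every finite interval $I$,*
$$0\preceq\Sigma_I\preceq\|s\|_\infty\mathrm{Id},\qquad \operatorname{tr}\Sigma_I=|I|+O(1),\qquad \operatorname{tr}(\Sigma_I^2)=\|s\|^2|I|+O(1).$$

*Proof.* The operator bound holds because $\langle a,\Sigma_Ia\rangle\le\int(\sum a_j\psi_j)^2s\le\|s\|_\infty|a|^2$.

Put $\gamma_0=1$ and $\gamma_r=\theta_{|r|}/\sqrt2$ for $r\ne0$, so that $\sum_{r\in\mathbb Z}\gamma_r^2=\|s\|^2$. The product formula for cosines gives
$$\Sigma_{ij}=\gamma_{i-j}+\gamma_{i+j}-\theta_i\theta_j.$$
By (2), $|\Sigma_{ij}-\gamma_{i-j}|\le C(i+j)^{-3/2}$. This proves the entry bound and the first trace formula.

It also gives $|\Sigma_{ij}^2-\gamma_{i-j}^2|\le Ci^{-3/2}(1+|i-j|)^{-3/2}$, which is summable over all $i,j\ge1$. The second trace formula follows, because
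$$\sum_{i,j\in I}\gamma_{i-j}^2=\sum_r(|I|-|r|)_+\gamma_r^2\qquad\text{and}\qquad\sum_r|r|\gamma_r^2\le C.\qquad∎$$

## 3. Three probabilistic lemmas

Let $\xi_j=\sqrt N(\hat\theta_j-\theta_j)$ and $\eta_j=\sqrt m(\tilde\theta_j-\theta_j)$. The vectors $\xi$ and $\eta$ are independent, and each is a normalised sum of independent copies of $Y$.

**Lemma 3.** *Let $I\subset J_x$ be an interval and $p\ge2$. For every $a\in\mathbb R^I$ and every symmetric matrix $H$,*
$$\|\langle a,\xi_I\rangle\|_p+\|\langle a,\eta_I\rangle\|_p\le Cp\sqrt z\,|a|,\tag{3}$$
$$\|\langle\xi_I,H\xi_I\rangle-\operatorname{tr}(H\Sigma_I)\|_p\le Cp^{3/2}\|H\|_{\rm op}\sqrt{z|I|}.\tag{4}$$

*Proof.* Assume $|a|=\|H\|_{\rm op}=1$. By Lemma 1, $|I|\le Cz\min(m,N)$. So $|\langle a,Y_I\rangle|\le3\sqrt{|I|}\le b\sqrt m$ for some $b=C\sqrt z\ge1$. Since $e^v\le1+v+v^2$ on $[-1,1]$,
$$\mathbb E\exp(\pm\langle a,\eta_I\rangle/b)\le(1+\|s\|_\infty/m)^m\le C.$$
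As $|v|^p\le p^pe^{|v|}$, this proves (3) for $\eta$. The same proof works for $\xi$, and for $\xi$ with one summand deleted.

For (4), write $\xi=N^{-1/2}\sum_{l\le N}Y^l$ and $\xi^{(l)}=\xi-N^{-1/2}Y^l$. Let $F=\langle\xi_I,H\xi_I\rangle$, and let $F^{(l)}$ be the same form evaluated at $\xi^{(l)}$. Then
$$F-F^{(l)}=2N^{-1/2}\langle HY_I^l,\xi_I^{(l)}\rangle+N^{-1}\langle Y_I^l,HY_I^l\rangle.$$
Condition on $Y^l$ and apply (3) to the first term. This gives
$$\|F-F^{(l)}\|_p\le Cp\sqrt{z|I|/N}+9|I|/N\le Cp\sqrt{z|I|/N}.$$
Let $\mathbb E_l$ denote conditioning on $Y^1,\dots,Y^l$. The martingale differences of $F$ equal $(\mathbb E_l-\mathbb E_{l-1})(F-F^{(l)})$, so (1) gives (4). ∎

**Lemma 4.** *Let $p\ge8$ and let $I$ be a finite interval. Suppose random variables $\zeta_j$ satisfy $\|\sum_{j\in I'}\zeta_j\|_p\le K\sqrt{w(I')}$ for every subinterval $I'\subset I$. Then $M(I)=\max_{k\in I}|\sum_{j\in I,\,j\le k}\zeta_j|$ satisfies*
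$$\|M(I)\|_p\le5K\sqrt{w(I)}.$$

*Proof.* Use induction on $|I|$, with $M(\emptyset)=0$. Choose $k\in I$ such that the parts $I_-$ and $I_+$ strictly before and after $k$ each have weight at most $w(I)/2$. Then
$$M(I)\le\Big|\sum_{j\in I,\,j\le k}\zeta_j\Big|+\max\big(M(I_-),M(I_+)\big).$$
Hence $\|M(I)\|_p\le(1+5\cdot2^{1/p-1/2})K\sqrt{w(I)}$, and $1+5\cdot2^{-3/8}<5$. ∎

**Lemma 5.** *Let $S=m^{-1/2}\sum_{l\le m}U^l$, where the $U^l$ are independent copies of a bounded centred vector $U\in\mathbb R^d$ with covariance $K$. Let $G\sim\mathcal N(0,K')$. For every $\tau>0$,*
$$\mathcal W_1(S,G)\le2\tau\sqrt d+\frac1\tau\sum_{a,b}|K_{ab}-K'_{ab}|+\frac{\mathbb E|U|^3+\mathbb E|G|^3}{\tau^2\sqrt m}.$$

*Proof.* Let $h$ be 1-Lipschitz, and put $h_\tau(v)=\mathbb Eh(v+\tau\Gamma)$ with $\Gamma$ standard Gaussian. Then $|h-h_\tau|\le\tau\sqrt d$.

Put one derivative on $h$ and the others on the Gaussian density. This bounds the second partial derivatives of $h_\tau$ by $\mathbb E|\Gamma_1|/\tau\le1/\tau$. It bounds the third derivative in any unit direction by $\mathbb E|\Gamma_1^2-1|/\tau^2\le2/\tau^2$.

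In law, $G=m^{-1/2}\sum_lG^l$ with independent copies $G^l$ of $G$. Replace the $U^l$ by the $G^l$ one at a time. By Taylor's formula, each replacement changes the expectation of $h_\tau$ by at most
$$\frac1{2m\tau}\sum_{a,b}|K_{ab}-K'_{ab}|+\frac{\mathbb E|U|^3+\mathbb E|G|^3}{3\tau^2m^{3/2}}.$$
Sum over $l$ and take the supremum over $h$. ∎

## 4. Proof of the theorem

Expanding $\hat\theta_j^2-2\hat\theta_j\tilde\theta_j$ gives
$$\hat R=f+Q-Z.$$
Here $f$, $Q$ and $Z$ vanish at $0$ and are linear on cells. Their increments over cell $j$ are, respectively,
$$\frac{1-\mu_j^2}{\sqrt{\rho\Delta}},\qquad\frac{\xi_j^2-1}{\sqrt{\rho\Delta}},\qquad A_j\eta_j,\qquad\text{where } A_j=\frac{2(\mu_j+\xi_j)}{\sqrt\Delta}.$$
Both $Q$ and $A$ are functions of $D$. For $q\ge2$, (1) gives $\|\xi_j\|_q\le3\sqrt q$. With the triangle inequality in $L^{q/2}$, this yields
$$\|A_j\|_q\le C\sqrt{q\,w_j},\qquad\big\||A_I|\big\|_q\le C\sqrt{q\,w(I)}.\tag{5}$$

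### Step 1. The time change

Let $L=\varepsilon^{-1/32}\ge1$, so that $n^{-u}=L^{-1/2}$.

Split $J_L$ into the frequencies $j\le k_*$ and $j>k_*$. Cut each part into consecutive blocks, closing a block when its weight reaches $L^{-3}$ or the part ends. By Lemma 1, each frequency in $J_L$ has weight at most $CL^2\varepsilon\le CL^{-3}$. So the blocks $B$ and their number $d$ satisfy
$$w(B)\le CL^{-3},\qquad d\le2+L^3w(J_L)\le CL^4.\tag{6}$$

For $j$ in a block $B$, put
$$\lambda_j=\frac{\langle\mu_B,\Sigma_B\mu_B\rangle}{|\mu_B|^2}\in[0,\|s\|_\infty].$$
Put $\lambda_j=0$ for $j\notin J_L$. Let $g$ be the continuous function with $g(0)=0$ and
$$g'=4\|s\|^2+4\lambda_j\mu_j^2\quad\text{on cell }j.$$
On that cell, $1-f'/(m\mathfrak e)=\mu_j^2$. Integrating proves (i).

The increment of $g$ over the cells of an interval $I$ is at most $Cw(I)$. Over a block $B$ it equals
$$\sigma_B^2=\frac4\Delta\big(\|s\|^2|B|+\langle\mu_B,\Sigma_B\mu_B\rangle\big).$$

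### Step 2. The Brownian motion

Let $S=(\langle A_B,\eta_B\rangle)_B\in\mathbb R^d$ be the vector of increments of $Z$ over the blocks. Conditionally on $D$, couple $S$ optimally for $\mathcal W_1$ with a vector $G$ of law $\mathcal N(0,K')$, where $K'=\operatorname{diag}(\sigma_B^2)$. Choose this coupling measurably in $D$, and draw $G$ given $(D,S)$ using auxiliary randomness.

The conditional law of $G$ does not depend on $D$, so $G$ is independent of $D$. Complete $G$ to a two-sided Brownian motion $W$ such that $W\circ g$ has increment $G_B$ over each block $B$. To do so, use independent Brownian bridges between the prescribed times and independent Brownian motions outside them. Then $W$ is independent of $D$. If $J_L$ is empty, take any Brownian motion independent of $D$ and skip Step 3.

From now on $p\ge8$ is arbitrary.

### Step 3. The error at the block endpoints

Given $D$, the vector $S$ is a normalised sum of $m$ independent copies of $U=(\langle A_B,Y_B\rangle)_B$, where $Y$ is independent of $D$. Its conditional covariance is
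$$K_{BB'}=\sum_{i\in B,\,j\in B'}A_iA_j\Sigma_{ij}.$$
We bound the terms of Lemma 5 in $L^p$.

*Diagonal entries.* By the choice of $g$,
$$K_{BB}-\sigma_B^2=\frac4\Delta\Big(2\langle\Sigma_B\mu_B,\xi_B\rangle+\langle\xi_B,\Sigma_B\xi_B\rangle-\|s\|^2|B|\Big).$$
Lemmas 2 and 3, followed by (6) and $1/\Delta\le C\varepsilon$, give
$$\|K_{BB}-\sigma_B^2\|_p\le\frac{Cp^{3/2}\sqrt L}{\Delta}\big(|\mu_B|+\sqrt{|B|}\big)\le Cp^{3/2}\sqrt{\frac{Lw(B)}{\Delta}}\le Cp^{3/2}\sqrt\varepsilon.$$

*Off-diagonal entries.* Let $B\ne B'$. At most $r$ pairs $(i,j)\in B\times B'$ have $|i-j|=r$. The sum of $\sqrt{w_iw_j}$ over these pairs is therefore at most $CrL^2\varepsilon$. By Cauchy–Schwarz it is also at most $\sqrt{w(B)w(B')}\le CL^{-3}$. So (5) and Lemma 2 give
$$\|K_{BB'}\|_p\le Cp\sum_{r\ge1}r^{-3/2}\min(rL^2\varepsilon,L^{-3})\le Cp\sqrt\varepsilon.$$
The last step compares the sum with $\int_0^\infty r^{-3/2}\min(ra,b)\,dr=4\sqrt{ab}$.

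*Third moments.* Write $J=J_L$. We have $|U|\le3\sqrt{|J|}\,|A_J|$ and $\mathbb E[|U|^2\mid D]\le C|A_J|^2$. By (5) and Lemma 1,
$$\big\|\mathbb E[|U|^3\mid D]\big\|_p\le C\sqrt{L\Delta}\,\big\||A_J|\big\|_{3p}^3\le Cp^{3/2}L^2\sqrt\Delta.$$
The same bound holds for $\mathbb E|G|^3\le C(\sum_B\sigma_B^2)^{3/2}\le CL^{3/2}$.

Now apply Lemma 5 conditionally on $D$, with $\tau=L^{-5}$. Since $d\le CL^4$, $\Delta/m\le C\varepsilon$ and $\sqrt\varepsilon=L^{-16}$,
$$\sqrt d\,\big\|\mathbb E[|S-G|\mid D]\big\|_p\le Cp^{3/2}L^2\Big(\tau L^2+\frac{L^8\sqrt\varepsilon}{\tau}+\frac{L^2\sqrt\varepsilon}{\tau^2}\Big)\le\frac{Cp^{3/2}}L.\tag{7}$$

### Step 4. Oscillations

Let $x>0$ and let $I\subset J_x$ be an interval. By (4) with $H=\mathrm{Id}$ and Lemma 2, the increment of $Q$ over the cells of $I$ has $L^p$ norm at most $Cp^{3/2}\sqrt{z\,w(I)/\rho}$. Lemmas 4 and 1 then give
$$\Big\|\sup_{[a_x,b_x]}|Q|\Big\|_p\le Cp^{3/2}z\rho^{-1/2}\le Cp^{3/2}z\,n^{-u}.\tag{8}$$

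Next, (3) applied conditionally on $D$, together with (5), gives
$$\|\langle A_I,\eta_I\rangle\|_p\le Cp^{3/2}\sqrt{z\,w(I)}.$$
By Lemma 4, the oscillation of $Z$ over the cells of $I$ satisfies the same bound. By the reflection principle, the oscillation of $W\circ g$ there has $L^p$ norm at most $C\sqrt{p\,w(I)}$. So the oscillation $\omega(I)$ of $Z-W\circ g$ over the cells of $I$ satisfies
$$\|\omega(I)\|_p\le Cp^{3/2}\sqrt{z\,w(I)}.\tag{9}$$

### Step 5. Conclusion

Let $\Phi_x=\mathbb E[\sup_{[a_x,b_x]}|Z-W\circ g|\mid D]$. We claim that
$$\|\Phi_x\|_p\le Cp^{3/2}z^{3/2}L^{-1/2}\qquad\text{for all }x>0.\tag{10}$$

If $x>L$, then (9) with $I=J_x$ gives $\|\Phi_x\|_p\le Cp^{3/2}z$, which implies (10).

If $x\le L$, then $[a_x,b_x]\subset[a_L,b_L]$. Since $0$ is a block endpoint, $|Z-W\circ g|\le\sum_B|S_B-G_B|$ at every block endpoint. Therefore
$$\sup_{[a_L,b_L]}|Z-W\circ g|\le\sqrt d\,|S-G|+\max_B\omega(B).$$
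The first term is controlled by (7). For the second, use (6), (9) at level $L$, and $p\ge8$:
$$\Big\|\max_B\omega(B)\Big\|_p\le Cd^{1/p}p^{3/2}\sqrt{L\cdot L^{-3}}\le Cp^{3/2}L^{-1/2}.$$
This proves (10).

By (8) and (10), the left side of (ii) has $L^p$ norm at most $Cp^{3/2}z^{3/2}n^{-u}$ for every $p\ge8$. By Markov's inequality, it exceeds $e$ times this bound with probability at most $e^{-p}$. Taking $p=8+y$ proves (ii). ∎

## 5. Two complements

Neither of these is needed for the theorem.

### Incomplete V-fold cross-validation

Take $V$ disjoint validation folds of size $m$. Let $\hat R^{\rm cv}$ be the average of the $V$ corresponding processes $\hat R$.

The following is Corollary 2 of [M]. The deduction there takes $W$ to be a function of the validation sample and auxiliary randomness alone. That property is not part of the theorem's statement, and I do not claim it. The proof below does without it.

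**Corollary.** *After enlarging $\kappa$, there is for each $V$ a two-sided Brownian motion $W$ such that, for all $x>0$,*
$$\mathbb E\sup_{t\in[a_x,b_x]}\big|\hat R^{\rm cv}(t)-f(t)+W_{g(t)/V}\big|\le\kappa z^{3/2}n^{-u}.$$

*Proof.* All suprema are over $[a_x,b_x]$. By (8), it suffices to approximate the average $\bar Z$ of the processes $Z^1,\dots,Z^V$ of the folds. Let $V_0=\lceil\sqrt\rho\,\rceil$, and note that $\rho^{-1/4}\le Cn^{-u}$.

Suppose first that $V\le V_0$. Add $(V-1)m$ fresh observations to those lying in no fold. This gives a sample $D'$ of size $N$, independent of all the folds.

Apply our construction to $D'$ and each fold $v$, with independent auxiliary randomness, to obtain $Z'^{\,v}$ and $W^v$. Given $D'$, the $W^v$ are independent Brownian motions. Their average therefore has the form $t\mapsto W_{t/V}$ for a Brownian motion $W$.

The sample $D'$ differs from the training sample of fold $v$ in $(V-1)m$ observations. By (1), the corresponding coefficients satisfy
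$$\|A_j^v-A_j'\|_8\le C\sqrt{(V-1)/(\rho\Delta)}\le C\rho^{-1/4}\sqrt{w_j}.$$
These coefficients are independent of fold $v$. As in Step 4, (3) and Lemma 4 give $\mathbb E\sup|Z^v-Z'^{\,v}|\le Cz\rho^{-1/4}$. Combine this with (10) and average over $v$.

Now suppose that $V>V_0$. For any Brownian motion and any $V'\ge V_0$,
$$\mathbb E\sup|W_{g/V'}|\le C\sqrt z\,\rho^{-1/4}.$$
The process $\bar Z$ is the mean of the averages over all subfamilies of $V_0$ folds. The first case therefore gives $\mathbb E\sup|\bar Z|\le Cz^{3/2}n^{-u}$, and any $W$ will do. ∎

### The exponent must depend on $\delta_4$

Take $m=\lfloor n^{1-\delta_4}\rfloor$ with $\delta_4$ small and $n$ large. The definitions give $f(1)\le1$ if $\Delta=\Delta_d$, and $f(-1)\le\sqrt2$ if $\Delta=\Delta_g$. So some $t\in\{-1,1\}$ lies in $[a_2,b_2]$.

For any deterministic $g$ and any $W$ independent of $D$, Jensen's inequality bounds the left side of (ii), at $x=2$, from below by
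$$|Q(t)|=\frac{|F|}{\sqrt{\rho\Delta}},\qquad F=\sum_{j\in I}(\xi_j^2-1).$$
Here $I$ consists of the $\Delta$ frequencies whose cells lie between $0$ and $t$.

The part $N^{-1}\sum_{l\ne l'}\langle Y_I^l,Y_I^{l'}\rangle$ of $F$ is orthogonal to the rest. So, for large $n$,
$$\mathbb EF^2\ge2(1-1/N)\operatorname{tr}(\Sigma_I^2)\ge\Delta.$$
Also $\mathbb EF^4\le C\Delta^2$ by Lemmas 2 and 3. By the Paley–Zygmund inequality, $|Q(t)|\ge\frac12\sqrt{m/N}$ with probability bounded away from zero. Hence no exponent larger than $\delta_4/2$ is possible.
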